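\documentclass[10pt,a4paper]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\RR}{\mathbb{R}}
\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Marked agrarian polytopes via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
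\subjclass[2020]{Primary: 20J05; Secondary: 12E15, 20F65, 57Q10}

\begin{abstract}
We give a short, self-contained proof of the theorem of Henneke--Kielak that the Bieri--Neumann--Strebel invariant of an agrarian group of deficiency $1$ is determined by a marking of the vertices of its agrarian polytope.

The proof takes place in one skew field of rational functions and uses no completions. It rests on the concavity of the valuation of a Dieudonné determinant as a function of the character, which follows from Euclid's algorithm.
\end{abstract}

\maketitle

\section{Introduction}

In 2015, Friedl--Tillmann~\cite{FT} showed that the Bieri--Neumann--Strebel (BNS) invariant $\Sigma^1(G)$ of a two-generator one-relator group with first Betti number $2$ can be read off from a polytope with marked vertices. Kielak~\cite[Theorem~5.25]{Kie} proved such a result for torsion-free groups of deficiency $1$ satisfying the Atiyah conjecture. Henneke--Kielak~\cite[Theorem~6.7]{HK} then extended it to all groups of deficiency $1$ that are \emph{$D$-agrarian}, meaning that $\ZZ G$ embeds in a skew field $D$. This article gives a simpler proof of their theorem.

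\subsubsection*{The theorem}
An embedding $\ZZ G\hookrightarrow D$ gives rise to a skew field of rational functions $D_r\supset\ZZ G$, to Betti numbers $b_i^{D_r}(G)$ and, if these vanish and $G$ has a finite classifying space, to the \emph{agrarian polytope} $P^{D_r}(G)$. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{mainthm}[\ref{theo:main}]
Let $G$ be a $D$-agrarian group of deficiency $1$.
\begin{enumerate}
\item If $b_1^{D_r}(G)\neq0$, then $\Sigma^1(G)=\emptyset$.
\item If $b_1^{D_r}(G)=0$, then $G$ has a finite $2$-dimensional classifying space and is $D_r$-acyclic, and the vertices of $P^{D_r}(G)$ can be marked so that the marked characters in $H^1(G;\RR)\smallsetminus\{0\}$ are exactly those in $\Sigma^1(G)$. Moreover, $P^{D_r}(G)$ is a single polytope unless $G\cong\ZZ$.
\end{enumerate}
\end{mainthm}

In the first case the polytope is undefined and there is nothing to mark. This case does occur, although the statement in~\cite{HK} asserts $D_r$-acyclicity without a hypothesis; see Remark~\ref{rema:acyclic}.

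\subsubsection*{The proof}
Each character $\phi$ defines a valuation $v_\phi$ on $D_r$. Locally, $\phi\in\Sigma^1(G)$ means that the inverse of a certain matrix $A$ of Fox derivatives can be approximated, with respect to $v_\phi$, by matrices over $\ZZ G$. The difficulty is to carry this property from one character to all others in the cone dual to a vertex. We observe that on such a cone the valuation of the error of \emph{any} approximation is a concave function of the character. Concavity then forces an approximation that is good at $\phi$, once its superfluous terms are deleted, to be good on the whole cone. This is Lemma~\ref{lemm:spread}, the main new step.

\subsubsection*{Comparison with earlier work}
The proof in~\cite{HK} obtains acyclicity from the openness of $\Sigma^1(G)$, its relation to HNN extensions~\cite{BNS}, and an agrarian version of Lück's mapping torus theorem. For the marking it refers to~\cite{Kie}. The argument there combines Sikorav's theorem~\cite{Sik}, the single polytope theorem~\cite[Theorem~3.14]{Kie}, a criterion for invertibility over Novikov rings obtained with the help of Malcev--Neumann completions, and a lemma for gluing marked polytopes~\cite[Lemma~5.12]{Kie}. The recent convexity theorems of Jaikin-Zapirain--Kudlinska--Sánchez-Peralta~\cite{JKS} and Chen~\cite{Chen} also take the single polytope theorem as an input. We know of no other route to the marking.

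We assume none of these results. Lemma~\ref{lemm:spread} replaces the completions, acyclicity comes from Gaussian elimination, and no gluing is needed because the statement is local. The only background is Ore localisation, the Dieudonné determinant, support functions of polytopes, and the basic properties of torsion needed to define $P^{D_r}(G)$.

Several ideas are inherited. Proposition~\ref{prop:concave} is Kielak's single polytope theorem, which has a precursor for seminorms due to Friedl--Harvey~\cite{FH}. We keep Kielak's use of Euclid's algorithm, and shorten the convex geometry by restricting support functions to lines. The plan of attaching a set $\Sigma(A)$ to a square matrix, and the idea of applying the single polytope theorem to an approximate inverse, are also from~\cite{Kie}. Lemma~\ref{lemm:criterion} is a form of the criteria of Bieri--Renz~\cite{BR} and Sikorav~\cite{Sik}.

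\section{Valuations and polytopes}
\label{sec:prelim}

Throughout, $G$ is a finitely generated group and $\alpha\colon\ZZ G\hookrightarrow D$ is an embedding into a skew field. We write $H$ for the free part of the abelianisation of $G$, in additive notation, and $g\mapsto\bar g$ for the projection $G\to H$. The elements of $V\coloneqq H^1(G;\RR)=\operatorname{Hom}(H,\RR)$ are called \emph{characters}. Matrices act on row vectors from the right.

\subsection{The rationalisation and its valuations}
Let $D[H]$ be the ring of Laurent polynomials $p=\sum_{h\in H}d_hz^h$, where $d_h\in D$ and the $z^h$ are central, and put $\supp p\coloneqq\{h\mid d_h\neq0\}$. This ring is a Noetherian domain, so it has an Ore field of fractions $D_r$. The \emph{rationalisation} of $\alpha$ is the ring homomorphism
\[
\ZZ G\to D[H]\subseteq D_r,\qquad g\mapsto\alpha(g)z^{\bar g}.
\]
In~\cite{HK} it is defined using a twisted group ring built from a section $\sigma\colon H\to G$. The two definitions agree, as noted by Kielak--Sun~\cite[Section~3]{KS}: the map $d\ast h\mapsto d\,\alpha(\sigma(h))z^h$ is a ring isomorphism which respects supports and the maps from $\ZZ G$.

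For $\phi\in V$ put $v_\phi(p)\coloneqq\min\phi(\supp p)$, with $v_\phi(0)=\infty$. Since $D[H]$ is a domain, $v_\phi(pq)=v_\phi(p)+v_\phi(q)$. Hence $v_\phi(q^{-1}p)\coloneqq v_\phi(p)-v_\phi(q)$ defines a valuation on $D_r$: we have
\[
v_\phi(xy)=v_\phi(x)+v_\phi(y),\qquad v_\phi(x+y)\geq\min\{v_\phi(x),v_\phi(y)\},
\]
with equality when $v_\phi(x)\neq v_\phi(y)$. For fixed $x=q^{-1}p\neq0$, the function $\phi\mapsto v_\phi(x)$ is continuous and \emph{piecewise linear}: away from finitely many hyperplanes it is locally of the form $\phi\mapsto\phi(h)$, with $h$ in the finite set $\supp p-\supp q$.

Since $\alpha$ is injective, every non-zero $f=\sum n_gg\in\ZZ G$ satisfies
\begin{equation}
\label{eq:groupring}
v_\phi(f)=\min\{\phi(g)\mid n_g\neq0\}.
\end{equation}
In particular, we may view $\ZZ G$ as a subring of $D[H]$. For a matrix or vector $M$ over $D_r$ we let $v_\phi(M)$ be the least valuation of an entry, so that $v_\phi(MM')\geq v_\phi(M)+v_\phi(M')$.

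The \emph{Dieudonné determinant}~\cite{Die} is a homomorphism $\det$ from $\GL_n(D_r)$ to the abelianisation of $D_r^\times$. Up to sign, it is unchanged by \emph{row operations}, that is, by swapping rows and by adding a left multiple of one row to another. On a triangular matrix it is the class of the product of the diagonal entries. As $v_\phi$ vanishes on commutators, we can define
\[
\delta_A\colon V\to\RR,\qquad\delta_A(\phi)\coloneqq v_\phi(\det A)
\]
for $A\in\GL_n(D_r)$, and we have $\delta_{BA}=\delta_B+\delta_A$.

\subsection{Polytopes and markings}
An \emph{integral polytope} $P$ is the convex hull in $H\otimes\RR$ of a finite non-empty subset of $H$. Its \emph{support function} $\ell_P(\phi)\coloneqq\min\phi(P)$ determines $P$ and is additive under Minkowski sums. A formal difference $P-Q$ of integral polytopes is therefore determined by $\ell_{P-Q}\coloneqq\ell_P-\ell_Q$. It is a \emph{single polytope} if this function is the support function of an integral polytope.

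\begin{defi}
For a formal difference $P$ of integral polytopes, let $\Omega(P)$ be the open set of non-zero characters near which $\ell_P$ is linear. A \emph{marking of the vertices} of $P$ is a choice of some connected components of $\Omega(P)$. The characters in these components are \emph{marked}.
\end{defi}

For a single polytope this is the notion of~\cite[Definition~6.4]{HK}. Indeed, $\ell_P$ is linear near $\phi$ exactly when $\phi$ attains its minimum on $P$ at only one point, necessarily a vertex. The characters that select a given vertex form an open convex cone, and the \emph{duals} of the vertex are the components of this cone with the origin removed. Removing the origin matters only when $P$ is a point and $\dim V=1$. The vertex then has two duals, as is made explicit in~\cite{HK2}. The only non-single polytope that we shall mark is the formal negative of an interval, where the definition amounts to marking the endpoints of the interval.

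\subsection{The agrarian polytope}
Put $b_i^{D_r}(G)\coloneqq\dim_{D_r}H_i(G;D_r)$, and call $G$ \emph{$D_r$-acyclic} if all these numbers vanish.

\begin{defi}[{\cite[Sections~4 and~5]{HK}}]
\label{defi:polytope}
Suppose that $G$ is $D_r$-acyclic and has a finite classifying space, and let $(C_*,\partial)$ be the cellular chain complex of its universal covering. Choose a chain contraction $\gamma$ of $D_r\otimes_{\ZZ G}C_*$, and let $T$ be the matrix, in bases of cells, of the isomorphism
\[
\partial+\gamma\colon D_r\otimes_{\ZZ G}C_{\mathrm{odd}}\to D_r\otimes_{\ZZ G}C_{\mathrm{even}}.
\]
The \emph{agrarian polytope} $P^{D_r}(G)$ is the formal difference of integral polytopes with support function $-\delta_T$, taken up to translation.
\end{defi}

The torsion $\det T$ is independent of $\gamma$, and a different choice of cells changes it by a factor $\pm g$; see~\cite[\S15]{Coh}. Independence of the classifying space is recalled in Remark~\ref{rema:invariance}. A translation changes $\ell_P$ by a linear function, and so does not affect $\Omega(P)$.

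\section{Determinants and approximate inverses}

\subsection{Concavity}
We shall use twice that a concave function lies below its tangents, in the following form.

\begin{lemm}
\label{lemm:tangent}
If a concave function $u$ on an open convex set $W\subseteq V$ agrees with a linear function $L$ on a non-empty open subset $U$, then $u\leq L$ on $W$.
\end{lemm}
\begin{proof}
Along a segment starting in $U$, the concave function $u-L$ vanishes on an initial interval, and is therefore nowhere positive.
\end{proof}

\begin{prop}[Kielak]
\label{prop:concave}
Let $A$ be a square matrix over $D[H]$ which is invertible over $D_r$. Then $\delta_A$ is concave, and it is the support function of an integral polytope.
\end{prop}
\begin{proof}
Let $\psi\colon H\to\ZZ$ be an epimorphism, and put $y=z^h$ for some $h$ with $\psi(h)=1$. Let $F\subseteq D_r$ be the Ore field of fractions of $D[\ker\psi]$. The entries of $A$ lie in $F[y^{\pm1}]$, and Euclid's algorithm makes $A$ triangular by row operations over this ring. Multiplying the diagonal entries and taking a common denominator, we see that $\det A$ is represented by $q^{-1}p$ with $p\in D[H]$ and $q\in D[\ker\psi]$. Thus
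\[
\delta_A(\phi)=v_\phi(p)-v_\phi(q).
\]
The first term is a minimum of linear functions of $\phi$, and the second is constant on each line parallel to $\psi$. So $\delta_A$ is concave on every line of rational direction, and by continuity on every line.

Let $Y$ be the finite set of those $h\in H$ for which $\delta_A(\phi)=\phi(h)$ on some non-empty open set. Lemma~\ref{lemm:tangent} gives $\delta_A(\phi)\leq\min\phi(Y)$ for all $\phi$. Equality holds on a dense set by piecewise linearity, and hence everywhere.
\end{proof}

\begin{rema}
\label{rema:invariance}
The torsions of two finite classifying spaces for $G$ differ by $\det M$, where $M\in\GL_n(\ZZ G)$ represents the Whitehead torsion of a homotopy equivalence. Both $\delta_M$ and $-\delta_M=\delta_{M^{-1}}$ are concave, so $\delta_M$ is linear. Thus, as in~\cite{HK,Kie}, the polytope $P^{D_r}(G)$ does not depend on the classifying space.
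\end{rema}

\subsection{Approximation}
We call $x\in D_r$ \emph{$\phi$-approximable} if for every $N\in\RR$ there is $f\in\ZZ G$ with $v_\phi(x-f)>N$.

\begin{lemm}
\label{lemm:spread}
Let $W\subseteq V$ be open and convex, and let $x\in D_r$. Suppose that $\psi\mapsto v_\psi(x-f)$ is concave on $W$ for every $f\in\ZZ G\smallsetminus\{x\}$. If $x$ is $\phi$-approximable for one $\phi\in W$, then it is $\chi$-approximable for all $\chi\in W$.
\end{lemm}
\begin{proof}
We may assume that $x\notin\ZZ G$. Given $N$, choose $f\in\ZZ G$ with $v_\phi(x-f)>N$. Deleting from $f$ the group elements $g$ with $\phi(g)>N$ preserves this inequality, so we may assume that $\phi(g)\leq N$ for all $g$ occurring in $f$. We claim that
\begin{equation}
\label{eq:bound}
v_\psi(x-f)\geq v_\psi(x)\quad\text{for all }\psi\in W.
\end{equation}
Otherwise $v_\psi(x-f)<v_\psi(x)$ on a non-empty open subset of $W$, and there $v_\psi(x-f)=v_\psi(f)$. By~\eqref{eq:groupring}, on a smaller non-empty open set this equals $\psi(g)$ for one fixed $g$ occurring in $f$. Lemma~\ref{lemm:tangent} now gives $v_\phi(x-f)\leq\phi(g)\leq N$, a contradiction.

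Since $W$ is open, any $\chi\in W$ can be written as $\lambda\phi+(1-\lambda)\psi$ with $\psi\in W$ and $0<\lambda<1$, both independent of $N$. Concavity and~\eqref{eq:bound} give
\[
v_\chi(x-f)\geq\lambda N+(1-\lambda)v_\psi(x),
\]
and the right-hand side tends to infinity with $N$.
\end{proof}

\subsection{Approximate inverses}

\begin{defi}
For an $n\times n$ matrix $A$ over $\ZZ G$, let $\Sigma(A)$ be the set of $\phi\in V$ such that $v_\phi(I-BA)>0$ for some $n\times n$ matrix $B$ over $\ZZ G$.
\end{defi}

If $\phi\in\Sigma(A)$, then $v_\phi(I-BA)$ can be made arbitrarily large. Indeed, if $E=I-BA$, then replacing $B$ by $(I+E+\dots+E^{k-1})B$ replaces $E$ by $E^k$.

\begin{prop}
\label{prop:matrix}
Let $A$ be a square matrix over $\ZZ G$ and let $\phi\in\Sigma(A)$.
\begin{enumerate}
\item The matrix $A$ is invertible over $D_r$, and $\delta_A$ is linear near $\phi$.
\item If $\delta_A$ is linear on an open convex set $W\ni\phi$, then $W\subseteq\Sigma(A)$.
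\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $B$ with $v_\phi(I-BA)>0$. By continuity, $v_\psi(I-BA)>0$ for all $\psi$ in a ball around $\phi$. Fix such a $\psi$ and apply Gaussian elimination to $M=BA$. As long as $v_\psi(I-M)>0$, the diagonal pivots have valuation $0$ and the multipliers have positive valuation, so the next step preserves the inequality $v_\psi(I-M)>0$. We arrive at a triangular matrix whose diagonal entries have valuation $0$. Hence $BA$ is invertible over $D_r$, so are $A$ and $B$, and $\delta_A=-\delta_B$ on the ball. By Proposition~\ref{prop:concave}, the piecewise linear function $\delta_A$ is both concave and convex there, and is thus linear.

(2) Let $x$ be the $(i,j)$-entry of $A^{-1}$. It is $\phi$-approximable, because $A^{-1}-B=(I-BA)A^{-1}$. For $f\in\ZZ G\smallsetminus\{x\}$, row operations turn
\[
A'\coloneqq\begin{pmatrix}A&e_j^{\top}\\ e_i&f\end{pmatrix}
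\quad\text{into}\quad
\begin{pmatrix}A&e_j^{\top}\\ 0&f-x\end{pmatrix},
\]
where $e_i$ and $e_j$ are standard row vectors. Therefore
\[
v_\psi(x-f)=\delta_{A'}(\psi)-\delta_A(\psi).
\]
This is concave on $W$, since $\delta_{A'}$ is concave by Proposition~\ref{prop:concave} and $\delta_A$ is linear on $W$. Let $\chi\in W$. By Lemma~\ref{lemm:spread}, all entries of $A^{-1}$ are $\chi$-approximable, so some matrix $B'$ over $\ZZ G$ satisfies $v_\chi(A^{-1}-B')>-v_\chi(A)$. Then $v_\chi(I-B'A)>0$.
\end{proof}

\section{Application to groups of deficiency 1}

The \emph{deficiency} of a finitely presented group is the largest value of the number of generators minus the number of relators in a finite presentation. From now on, $G$ has a presentation with a set $S$ of $n+1$ generators and with $n$ relators. Let $X$ be the universal covering of the presentation complex. Its $1$-skeleton is the Cayley graph $\Gamma$, in which the \emph{$s$-edge} $ge_s$ runs from $g$ to $gs$. Its cellular chain complex $C_*$ is
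\[
\ZZ G^n\xrightarrow{\ A\ }\ZZ G^S\xrightarrow{\ \partial\ }\ZZ G,\qquad\partial e_s=s-1.
\]
Since $X$ is simply connected, every $1$-cycle has the form $bA$ with $b\in\ZZ G^n$. For $t\in S$, let $\pi_t$ be the map that forgets the $t$-coordinate of a $1$-chain, and let $A_t$ be the square matrix obtained from $A$ by deleting the $t$-column. Thus $\pi_t(bA)=bA_t$.

\subsection{The Bieri--Neumann--Strebel invariant}

\begin{defi}
Let $\Gamma_\phi$ be the full subgraph of $\Gamma$ on the vertices $g$ with $\phi(g)\geq0$. The \emph{BNS invariant} is $\Sigma^1(G)\coloneqq\{\phi\in V\smallsetminus\{0\}\mid\Gamma_\phi\text{ is connected}\}$.
\end{defi}

\begin{lemm}
\label{lemm:criterion}
Let $t\in S$ and $\phi\in V$ with $\phi(t)\neq0$. Then $\phi\in\Sigma^1(G)$ if and only if $\phi\in\Sigma(A_t)$.
\end{lemm}
\begin{proof}
Let $\tau\in\{t,t^{-1}\}$ satisfy $\phi(\tau)>0$.

Suppose that $\Gamma_\phi$ is connected, and let $s\in S\smallsetminus\{t\}$. For large $k$, the connected graph $\tau\Gamma_\phi$ contains $s\tau^k$ and $\tau^k$. Form a loop by going from $1$ to $s$ along $e_s$, then to $s\tau^k$ along $t$-edges, then to $\tau^k$ inside $\tau\Gamma_\phi$, and back to $1$ along $t$-edges. This loop is a cycle $b_sA$, and $e_s-b_sA_t$ is a combination of edges of $\tau\Gamma_\phi$. The matrix $B$ with rows $b_s$ therefore satisfies $v_\phi(I-BA_t)\geq\phi(\tau)>0$.

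Conversely, let $\phi\in\Sigma(A_t)$ and let $g$ be a vertex of $\Gamma_\phi$. Choose a $1$-chain $c$ with $\partial c=g-1$. For any $n\times n$ matrix $B$ over $\ZZ G$, the chain $c'=c-\pi_t(c)BA$ satisfies
\[
\partial c'=g-1\quad\text{and}\quad\pi_t(c')=\pi_t(c)(I-BA_t).
\]
Choose $B$ so that $v_\phi(\pi_t(c'))\geq\max_{s\in S}|\phi(s)|$. By~\eqref{eq:groupring}, every edge of $c'$ that is not a $t$-edge then lies in $\Gamma_\phi$. Suppose that some edge of $c'$ has an endpoint $w$ with $\phi(w)<0$, and take $w$ with $\phi(w)$ minimal. The only edge of $c'$ at $w$ is then the $t$-edge joining $w$ to $w\tau$. So $w$ has a non-zero coefficient in $\partial c'=g-1$, which is impossible. Hence $c'$ is a chain in $\Gamma_\phi$, and $g$ lies in the same component of $\Gamma_\phi$ as $1$.
\end{proof}

\subsection{Computing the polytope}

\begin{lemm}
\label{lemm:torsion}
Let $t\in S$ be non-trivial in $G$. Then $b_1^{D_r}(G)=0$ if and only if $A_t$ is invertible over $D_r$. In this case $X$ is contractible, $G$ is $D_r$-acyclic, and up to a linear function the support function of $P^{D_r}(G)$ is
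\begin{equation}
\label{eq:support}
\phi\mapsto\delta_{A_t}(\phi)-\min\{0,\phi(t)\}.
\end{equation}
\end{lemm}
\begin{proof}
The element $t-1$ is invertible in $D_r$. So over $D_r$ the map $\partial$ is onto, and $\pi_t$ maps its kernel isomorphically to $D_r^n$. The homology of $D_r\otimes_{\ZZ G}C_*$ thus consists of the cokernel of $A_t$ in degree $1$, which is $H_1(G;D_r)$, and the kernel of $A_t$ in degree $2$. As $A_t$ is square, this proves the equivalence.

Suppose that $A_t$ is invertible. Then $A$ is injective on $\ZZ G^n\subseteq D_r^n$, so the simply connected $2$-complex $X$ has $H_2(X;\ZZ)=0$ and is contractible. It follows that $G$ is $D_r$-acyclic. The maps
\[
\gamma_0(x)=x(t-1)^{-1}e_t,\qquad\gamma_1(c)=\pi_t(c)A_t^{-1}
\]
form a chain contraction; in degree $1$, check this on the basis consisting of $e_t$ and the rows of $A$. If we list $e_t$ last in $C_1$ and write $C_{\mathrm{even}}=C_2\oplus C_0$, the matrix in Definition~\ref{defi:polytope} is
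\[
T=\begin{pmatrix}A_t^{-1}&*\\0&t-1\end{pmatrix}.
\]
Since $v_\phi(t-1)=\min\{0,\phi(t)\}$, the function $-\delta_T$ is~\eqref{eq:support}.
\end{proof}

\subsection{Marking the vertices}

\begin{theo}
\label{theo:main}
Let $G$ be a $D$-agrarian group of deficiency $1$.
\begin{enumerate}
\item If $b_1^{D_r}(G)\neq0$, then $\Sigma^1(G)=\emptyset$.
\item If $b_1^{D_r}(G)=0$, then $G$ has a finite $2$-dimensional classifying space and is $D_r$-acyclic, and the vertices of $P^{D_r}(G)$ can be marked so that the marked characters in $H^1(G;\RR)\smallsetminus\{0\}$ are exactly those in $\Sigma^1(G)$. Moreover, $P^{D_r}(G)$ is a single polytope unless $G\cong\ZZ$.
\end{enumerate}
\end{theo}
\begin{proof}
If $G\cong\ZZ$, use the circle as a classifying space. Then $G$ is $D_r$-acyclic, its polytope is the formal negative of a unit interval, and $\Sigma^1(G)=V\smallsetminus\{0\}$, so we mark both endpoints. Assume now that $G\not\cong\ZZ$, so that $n\geq1$.

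(1) If $\phi\in\Sigma^1(G)$, choose $t\in S$ with $\phi(t)\neq0$. By Lemma~\ref{lemm:criterion} and Proposition~\ref{prop:matrix}(1), the matrix $A_t$ is invertible over $D_r$. Lemma~\ref{lemm:torsion} gives $b_1^{D_r}(G)=0$.

(2) The first two assertions are in Lemma~\ref{lemm:torsion}. Put $P=P^{D_r}(G)$. Given $\phi\neq0$, choose $t\in S$ and an open ball $W$ around $\phi$ such that $\psi(t)\neq0$ for all $\psi\in W$. By Lemmata~\ref{lemm:criterion} and~\ref{lemm:torsion},
\[
\Sigma^1(G)\cap W=\Sigma(A_t)\cap W,\qquad\text{and $\ell_P-\delta_{A_t}$ is linear on $W$.}
\]
If $\phi\in\Sigma^1(G)$, then $\phi\in\Omega(P)$ by Proposition~\ref{prop:matrix}(1). If $\phi\in\Omega(P)$, we can shrink $W$ so that $\delta_{A_t}$ is linear on it. By Proposition~\ref{prop:matrix}(2), the ball $W$ is then either contained in $\Sigma^1(G)$ or disjoint from it. Thus $\Sigma^1(G)$ is an open and closed subset of $\Omega(P)$, and so a union of its components. This is the required marking.

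It remains to see that $P$ is a single polytope. If $G$ is not abelian, add to the presentation a generator $t$ and a relator setting it equal to a non-trivial commutator. All characters vanish on $t$, so~\eqref{eq:support} is just $\delta_{A_t}$, and Proposition~\ref{prop:concave} applies. If $G$ is abelian, then it is $\ZZ^2$, as it is not cyclic and has a finite $2$-dimensional classifying space. The presentation $\langle t,s\mid tst^{-1}s^{-1}\rangle$ gives $A_t=(t-1)$, so $P$ is a point.
\end{proof}

\begin{rema}
\label{rema:acyclic}
The group $G=\ZZ*\ZZ^3$ is biorderable, and hence agrarian by the Malcev--Neumann theorem. It has a presentation with four generators and three relators, and its deficiency is at most $b_1(G)-b_2(G)=4-3$, so its deficiency is $1$. Its Euler characteristic is $-1$, so it is not $D_r$-acyclic for any $D$. The acyclicity assertion in~\cite[Theorem~6.7]{HK} therefore needs a hypothesis. The proof given there establishes it when $\Sigma^1(G)\neq\emptyset$, and uses the empty marking otherwise. Theorem~\ref{theo:main} gives acyclicity under the same hypothesis, and gives the marking whenever $P^{D_r}(G)$ is defined.
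\end{rema}

\end{document}
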